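# Sharp Error Bounds for De-Correlation Approximations to the Shapley Decomposition of Explained Variance

Claude

*Autonomous unpublished manuscript*

## Abstract

*Background.* General dominance, the Shapley decomposition of $R^2$, is a standard measure of the importance of correlated predictors. Its definition involves all $2^p$ submodels, so it is routinely replaced by relative weights or CAR scores, which need only one de-correlation of the predictors. For more than two predictors, this replacement has been justified by simulation rather than by an error bound.

*Methods.* We apply inverse probability weighting to randomly drawn submodels. This encloses the average least squares projection between two ridge smoothers and links general dominance to the integral of the squared ridge path.

*Results.* Let $\kappa$ be the condition number of the correlation matrix and $v$ the largest variance inflation factor, and measure errors in $\ell_1$ relative to $R^2$. Over all dimensions, the worst-case error of relative weights is $\frac{3}{64}\log^2\kappa+O(\log^3\kappa)$. For CAR scores the constant is $\frac18$. If $\kappa$ is unrestricted, both errors come arbitrarily close to the maximal value $2$, even with $v$ close to one. No other orthogonalization or reallocation improves the order $\log^2\kappa$. A closed-form measure built from the ridge path does: its error is $O(\log^3\kappa)$, and it is at most $\frac{16}{3}\log v$ for every $\kappa$.

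*Conclusions.* Worst-case accuracy of relative weights requires control of the condition number. For the ridge path measures, small variance inflation factors suffice.

*Keywords:* CAR scores; Dominance analysis; Inverse probability weighting; Relative weights; Ridge regression; Shapley value.

## 1. Introduction

Users of regression models often want to know how much of the explained variance is due to each predictor. With uncorrelated predictors, the squared correlations with the response answer this question. With correlated predictors, the gain in $R^2$ from adding a variable depends on which variables are already in the model.

A widely accepted solution is to average this gain over all orders of entry. The result is known as the LMG measure (Lindeman, Merenda and Gold, 1980) or as general dominance (Budescu, 1993), and it is the Shapley (1953) value of $R^2$. Its direct evaluation requires $2^p$ regressions. See Grömping (2015) for a review.

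The usual deterministic shortcuts first replace the predictors by uncorrelated ones. R. M. Johnson (1966) proposed the squared correlations of the response with the symmetrically orthogonalized predictors. These are the squared correlation-adjusted (CAR) scores of Zuber and Strimmer (2011). Green, Carroll and DeSarbo (1978) added a step that hands these shares back to the original predictors. The most popular version of that step gives the *relative weights* of Fabbris (1980), Genizi (1993) and J. W. Johnson (2000). Chang and Chen (2025, 2026) treat such measures as one family, defined by an orthogonalization and a reallocation, and study corrections within it.

How well these measures approximate general dominance has remained unclear. Relative weights agree with it closely in simulations (J. W. Johnson, 2000; LeBreton, Ployhart and Ladd, 2004). Thomas, Zumbo, Kwan and Schweitzer (2014) showed that the two coincide for $p=2$, while criticizing the derivation of relative weights. We know of no error bound for general $p$, and of no result on how much could be gained by a different orthogonalization or reallocation.

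This paper answers both questions in the worst case, with bounds that do not depend on $p$. Section 2 defines the existing measures and two measures based on the ridge path. Section 3 states the error bounds, the sharp constants and the lower bounds. Section 4 discusses them, and Appendix A contains all proofs.

## 2. Methods

### 2.1 General dominance and de-correlated predictors

Let $R$ be the positive definite $p\times p$ correlation matrix of the predictors, and let $r\neq0$ be the vector of their correlations with the response. These may be population or sample correlations. A submodel $M\subseteq\{1,\dots,p\}$ explains the fraction $\Omega(M)=r_M^\top R_{MM}^{-1}r_M$ of the variance, with $\Omega(\emptyset)=0$. We write $\Omega$ for the value of the full model. General dominance is
$$
D_j=\sum_{M\not\ni j}\frac{|M|!\,(p-1-|M|)!}{p!}\,\{\Omega(M\cup j)-\Omega(M)\}. \tag{1}
$$

The CAR scores are $\theta=R^{-1/2}r$, and $|\theta|^2=\Omega$. Define $G_{jk}=\{(R^{1/2})_{jk}\}^2$. Since $R$ has unit diagonal, $G$ is symmetric and doubly stochastic. The squared CAR scores and the relative weights are
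$$
C_j=\theta_j^2,\qquad W=GC .
$$

More generally, an *orthogonalization–reallocation measure* has the form
$$
T_j=\sum_{a=1}^p B_{ja}\,(z_a^\top\theta)^2 , \tag{2}
$$
where $z_1,\dots,z_p$ is an orthonormal basis and $B$ is a nonnegative matrix whose columns sum to one. The basis and $B$ may depend on $R$ in any way, but not on $r$.

We describe collinearity by
$$
\kappa=\frac{\lambda_{\max}(R)}{\lambda_{\min}(R)},\qquad v=\max_j\,(R^{-1})_{jj}.
$$
The Kantorovich inequality gives $v\le(\kappa+1)^2/(4\kappa)=\cosh^2(\tfrac12\log\kappa)$. As $\cosh x\le e^{x^2/2}$,
$$
\log v\le\tfrac14\log^2\kappa . \tag{3}
$$
There is no converse bound that is free of $p$.

### 2.2 Ridge path measures and approximation error

*Definition of the ridge path measures.* Let $\beta(t)=(R+tI)^{-1}r$ be the ridge coefficients with penalty $t$. We define
$$
L_j=\int_0^\infty\beta_j(t)^2\,dt,\qquad K=\tfrac13L+\tfrac23\,GL . \tag{4}
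$$
Since $\int_0^\infty(R+tI)^{-2}dt=R^{-1}$, the entries of $L$ sum to $\Omega$. Thus each of $D,C,W,L,K$ divides $\Omega$ into nonnegative shares.

*Computation.* Let $R=\sum_a\lambda_a\phi_a\phi_a^\top$ with orthonormal eigenvectors $\phi_a$. Put
$$
\psi(x)=\frac{x/2}{\sinh(x/2)},\qquad\psi(0)=1 .
$$
Then $\int_0^\infty\sqrt{\lambda\mu}\,(\lambda+t)^{-1}(\mu+t)^{-1}dt=\psi(\log(\lambda/\mu))$, and therefore
$$
L_j=\sum_{a,b}\psi\Big(\log\frac{\lambda_a}{\lambda_b}\Big)\,(\phi_a^\top\theta)(\phi_b^\top\theta)\,\phi_a(j)\,\phi_b(j). \tag{5}
$$
Given the eigendecomposition, $L$ and $K$ take $O(p^3)$ operations, as relative weights do. The quadratic forms in (5) also occur in quantum information theory, as the measurement of Beigi and Tomamichel (2023).

*Definition of the error.* For a measure $T$ that is quadratic in $r$, let
$$
\operatorname{err}(T;R)=\sup_{r\ne0}\frac{1}{\Omega}\sum_{j=1}^p|T_j-D_j| .
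$$
The ratio is unchanged when $r$ is rescaled, so the constraint $\Omega\le1$ plays no role. For all measures above, the error lies in $[0,2]$. Half of it is the largest fraction of $\Omega$ by which the importance of a group of predictors can be misstated. The worst case at a given condition number is
$$
\omega_T(\ell)=\sup\{\operatorname{err}(T;R):\ p\ge1,\ \log\kappa\le\ell\}.
$$

*Outline of the argument.* General dominance is an average over submodels that contain each predictor independently with probability $u$. Weighting an included predictor by $1/u$ turns any fit of the full model into an unbiased fit supported on the submodel, and the added variance is a ridge penalty. Weighting the dual vectors of the excluded predictors by $1/(1-u)$ gives a bound in the other direction. The two penalties differ by the factor $v$, which controls $D-L$. The other measures are then compared with $L$.

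## 3. Results

### 3.1 Error bounds for arbitrary correlations

**Theorem 1.** *For every $p$ and every positive definite correlation matrix $R$,*
$$
\operatorname{err}(L;R)\le4\log v,\qquad \operatorname{err}(K;R)\le\tfrac{16}{3}\log v,
$$
$$
\operatorname{err}(C;R)\le4\log v+\tfrac1{24}\log^2\kappa,\qquad
\operatorname{err}(W;R)\le6\log v+\tfrac1{24}\log^2\kappa .
$$
*In particular, all four errors are at most $2\log^2\kappa$.*

The first two bounds hold whatever the condition number. Section 3.3 shows that the last two cannot be freed of it.

### 3.2 Scenario with a small condition number

**Theorem 2.** *As $\ell\to0$,*
$$
\omega_C(\ell)=\frac{\ell^2}{8}+O(\ell^3),\qquad
\omega_L(\ell)=\frac{\ell^2}{12}+O(\ell^3),\qquad
\omega_W(\ell)=\frac{3\ell^2}{64}+O(\ell^3),\qquad
\omega_K(\ell)=O(\ell^3).
$$

Thus reallocation reduces the worst-case error of the squared CAR scores by the asymptotic factor $3/8$.

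The proof also shows what relative weights get right. Each $D_j$ is a quadratic form in the CAR scores. To second order in $R-I$, the weight $W_j$ reproduces the coefficients of the squares $\theta_k^2$ in this form and omits the cross products $\theta_k\theta_l$. The omitted terms vanish for $p=2$, and they average to zero over the signs of the scores.

### 3.3 Scenario with small variance inflation factors

**Theorem 3.** *For every $\varepsilon>0$ there are $p$, $R$ and $r$ such that $v\le1+\varepsilon$, all correlations between predictors are at most $\varepsilon$ in absolute value, and*
$$
\sum_j|C_j-D_j|\ge(2-\varepsilon)\Omega,\qquad \sum_j|W_j-D_j|\ge(2-\varepsilon)\Omega .
$$
*Hence $\omega_C(\ell)$ and $\omega_W(\ell)$ tend to $2$ as $\ell\to\infty$.*

In these examples, relative weights give almost all of $\Omega$ to a group of predictors that receives almost none of it under general dominance. By Theorem 1, $L$ and $K$ are nearly exact in the same examples.

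The next result applies to the whole family (2), and it needs only equicorrelated predictors.

**Theorem 4.** *Let $p$ be a multiple of four and $\kappa>1$. Let $R$ have all off-diagonal entries equal to $(\kappa-1)/(p+\kappa-1)$, so that its condition number is $\kappa$ and $v\le1+(\kappa-1)/p$. Then every orthogonalization–reallocation measure $T$ satisfies*
$$
\operatorname{err}(T;R)\ge\frac{1-\psi(\log\kappa)^2}{4}-\frac{4(\kappa-1)}{p}.
$$
*Consequently $\omega_T(\ell)\ge\{1-\psi(\ell)^2\}/4$. This bound is $\ell^2/48+O(\ell^4)$ as $\ell\to0$ and tends to $1/4$ as $\ell\to\infty$.*

Near $\kappa=1$, relative weights are therefore within an asymptotic factor $9/4$ of the best measure in their family. The measure $K$ is of smaller order than every member of that family.

## 4. Summary and discussion

We have determined the worst-case error of relative weights and CAR scores, as approximations to general dominance, at both ends of the range of condition numbers. For well-conditioned predictors the error is of second order, with an explicit sharp constant that holds over all dimensions. For ill-conditioned predictors the approximation can fail completely, even though pairwise correlations and variance inflation factors show almost no collinearity.

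The limitation of the family (2) has a simple cause. Its quadratic forms are diagonal in one common basis, whereas those of general dominance do not commute. The ridge path measures are not diagonal in a common basis, and they cost no more in order of computation.

The constants in Theorem 1 have not been optimized, and its bound for $L$ is informative only when $v<e^{1/2}$. For larger variance inflation factors we give no guarantee, and general dominance can instead be estimated by sampling orders of entry. We have also not determined $\omega_W(\ell)$ exactly for intermediate $\ell$, or the best constant in the family (2), which lies between $1/48$ and $3/64$.

## Appendix A. Proofs

Section A.1 introduces the representations used throughout. Sections A.2 and A.3 prove Theorem 1, and Sections A.4 and A.5 prove Theorem 2. Section A.6 proves Theorems 3 and 4.

### A.1 Representations of the measures

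We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\operatorname{dg}A$ for the diagonal part of a matrix $A$. For a measure $T$ and $s\in\mathbb R^p$, let $T[s]$ be the symmetric matrix with
$$
\sum_js_jT_j=\theta^\top T[s]\,\theta\quad\text{for all }\theta .
$$
We always write $S=\operatorname{diag}(s)$. For example, $C[s]=S$ and $W[s]=\operatorname{diag}(Gs)$. Since $\|x\|_1=\max_{s\in\{\pm1\}^p}s^\top x$ and $T[-s]=-T[s]$,
$$
\operatorname{err}(T;R)=\max_{s\in\{\pm1\}^p}\|T[s]-D[s]\| . \tag{6}
$$
Formula (5) becomes
$$
\phi_a^\top L[s]\,\phi_b=\psi\big(\log(\lambda_a/\lambda_b)\big)\,\phi_a^\top S\,\phi_b . \tag{7}
$$

Let $x_j$ be the $j$th column of $R^{1/2}$. These are unit vectors with Gram matrix $R$, and $x_j^\top\theta=r_j$. Let $P_M$ be the orthogonal projection onto the span of $\{x_j:j\in M\}$, and let $Q_M=I-P_M$. Then $\Omega(M)=|P_M\theta|^2$, so
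$$
\Omega(M\cup j)-\Omega(M\setminus j)=\frac{c_j^2}{d_j},\qquad
c_j=x_j^\top Q_{M\setminus j}\,\theta,\qquad d_j=|Q_{M\setminus j}\,x_j|^2\in(0,1].
$$

Under $\mathbb E_u$, let $M$ be random, with independent inclusion indicators $\xi_j$ of mean $u$. The weight of a submodel of size $m$ in (1) equals $\int_0^1u^m(1-u)^{p-1-m}du$. This gives the formula of Owen (1972):
$$
D_j=\int_0^1\mathbb E_u\big(c_j^2/d_j\big)\,du . \tag{8}
$$

### A.2 Inverse probability weighting of random submodels

For $t>0$, put $u=1/(1+t)$ and $A(t)=\mathbb E_uQ_M$. We write $\preceq$ for the positive semidefinite order.

**Lemma 1.**
$$
\frac tv\Big(R+\frac tvI\Big)^{-1}\preceq A(t)\preceq t\,(R+tI)^{-1}.
$$

The upper bound uses the weights of Horvitz and Thompson (1952), in the same calculation that identifies dropout with a ridge penalty (Srivastava and others, 2014). LeJeune, Javadi and Baraniuk (2020) relate subsampled least squares to ridge regression asymptotically for random designs.

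*Proof.* Fix $\theta,b\in\mathbb R^p$. The vector $\sum_j(\xi_j/u)b_jx_j$ lies in the range of $P_M$. The weights $\xi_j/u$ are independent, with mean one and variance $t$. Hence
$$
\theta^\top A(t)\theta\le\mathbb E_u\Big|\theta-\sum_j\frac{\xi_j}{u}b_jx_j\Big|^2=|\theta-R^{1/2}b|^2+t|b|^2 .
$$
The minimum over $b$ is $t\,\theta^\top(R+tI)^{-1}\theta$, which proves the upper bound.

Let $x_j^*$ be the $j$th column of $R^{-1/2}$. Then $|x_j^*|^2\le v$, and $P_Mx_j^*=0$ for $j\notin M$. The weights $(1-\xi_j)/(1-u)$ have mean one and variance $1/t$. Hence
$$
\theta^\top\{I-A(t)\}\theta\le\mathbb E_u\Big|\theta-\sum_j\frac{1-\xi_j}{1-u}b_jx_j^*\Big|^2\le|\theta-R^{-1/2}b|^2+\frac vt|b|^2 .
$$
The minimum over $b$ is $\theta^\top R\{R+(t/v)I\}^{-1}\theta$, which proves the lower bound. ∎

### A.3 Proof of Theorem 1

*The measure $L$.* Put $\Delta(t)=t(R+tI)^{-1}-A(t)$. By Lemma 1,
$$
0\preceq\Delta(t)\preceq\Delta_0(t):=t(R+tI)^{-1}-t(vR+tI)^{-1}.
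$$
For an eigenvalue $\lambda$ of $R$, the corresponding eigenvalue of $\Delta_0(t)$ is
$$
\frac{(1-1/v)\,t\lambda}{(\lambda+t)(\lambda+t/v)} .
$$
It follows that
$$
\|R^{1/2}\Delta(t)R^{1/2}\|\le\|R\,\Delta_0(t)\|\le(1-1/v)\,t,\qquad\int_0^\infty\Delta_0(t)\frac{dt}{t}=(\log v)\,I .
$$

Let $\eta(t)=R^{1/2}\Delta(t)\theta/t$. Factoring $\Delta(t)$ into two square roots gives
$$
|\eta(t)|^2\le t^{-2}\,\|R^{1/2}\Delta(t)R^{1/2}\|\;\theta^\top\Delta(t)\theta\le\frac{1-1/v}{t}\,\theta^\top\Delta_0(t)\theta .
$$
Since $1-1/v\le\log v$,
$$
\int_0^\infty|\eta(t)|^2dt\le\Omega\log^2v . \tag{9}
$$

The variable $c_j$ does not depend on $\xi_j$, and $x_j^\top Q_M\theta=(1-\xi_j)c_j$. Therefore
$$
\mathbb E_uc_j=\frac{x_j^\top A(t)\theta}{1-u}=\frac{t\{\beta_j(t)-\eta_j(t)\}}{1-u}=\frac{\beta_j(t)-\eta_j(t)}{u}.
$$
In (8), use $d_j\le1$, Jensen's inequality and the substitution $|dt|=du/u^2$. This yields
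$$
D_j\ge\int_0^\infty(\beta_j-\eta_j)^2dt\ge L_j-2\int_0^\infty|\beta_j\eta_j|\,dt .
$$
By the Cauchy–Schwarz inequality, (9) and $\int_0^\infty|\beta|^2dt=\Omega$,
$$
\sum_j(L_j-D_j)_+\le2\Omega\log v .
$$
The vectors $L$ and $D$ have the same sum, so $\|L-D\|_1\le4\Omega\log v$.

*The measure $C$.* The function $\psi$ is the characteristic function of a logistic random variable $\tau$ with mean zero and variance $1/12$. By (7),
$$
L[s]=\mathbb E\,\big(R^{i\tau}SR^{-i\tau}\big).
$$
This averaging identity is known from Sutter, Berta and Tomamichel (2017).

Let $s\in\{\pm1\}^p$. The second derivative of $\tau\mapsto R^{i\tau}SR^{-i\tau}$ has norm $\|[\log R,[\log R,S]]\|$, where $[\cdot,\cdot]$ is the commutator. Subtracting a multiple of $I$ from $\log R$ leaves this expression unchanged, and it can bring the norm of $\log R$ down to $\frac12\log\kappa$. The second derivative therefore has norm at most $\log^2\kappa$. Taylor's formula and $\mathbb E\tau=0$ give
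$$
\|L[s]-C[s]\|\le\tfrac12\,\mathbb E\tau^2\,\log^2\kappa=\tfrac1{24}\log^2\kappa .
$$
With (6) and the bound for $L$, this proves the bound for $C$.

*The measures $W$ and $K$.* Apply Jensen's inequality to the convex function $x^{-1/2}$, at the points $1/\lambda_a$ with weights $\phi_a(j)^2$. This gives $(R^{1/2})_{jj}\ge\{(R^{-1})_{jj}\}^{-1/2}$, so $G_{jj}\ge1/v$. As $G$ is doubly stochastic,
$$
\|Gx-x\|_1\le2\sum_j(1-G_{jj})|x_j|\le2(\log v)\|x\|_1 . \tag{10}
$$
Hence $\|W-C\|_1\le2\Omega\log v$ and $\|K-L\|_1\le\frac43\Omega\log v$. These prove the remaining two bounds. The last assertion of the theorem follows from (3). ∎

### A.4 A second-order expansion that is uniform in the dimension

Put $H=R-I$ and $h=\|H\|$. The diagonal of $H$ is zero. For $s\in\{\pm1\}^p$ define
$$
\Gamma=[H,[H,S]]=H^2S-2HSH+SH^2,\qquad\text{so that}\qquad\Gamma_{jj}=2\sum_kH_{jk}^2(s_j-s_k). \tag{11}
$$
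In this section $h\le1/2$. Remainders are measured in operator norm for matrices and in Euclidean norm for vectors, and all implied constants are absolute.

**Lemma 2.** *With remainders $O(h^3)$,*
$$
L[s]=S-\tfrac1{24}\Gamma,\qquad W[s]=S-\tfrac18\operatorname{dg}\Gamma,
$$
$$
D[s]=S-\tfrac1{24}\Gamma-\tfrac1{12}\operatorname{dg}\Gamma,\qquad K[s]=S-\tfrac1{24}\Gamma-\tfrac1{12}\operatorname{dg}\Gamma .
$$

*Proof. Step 1: the measure $L$.* The substitution $u=1/(1+t)$ in (4) gives
$$
L[s]=\int_0^1F_uSF_u\,du,\qquad F_u=(I+uH)^{-1}(I+H)^{1/2}. \tag{12}
$$
By the spectral theorem, $F_u=I+a_uH+b_uH^2+O(h^3)$, where $a_u=\frac12-u$ and $b_u=u^2-\frac u2-\frac18$. The integrals of $a_u$, $a_u^2$ and $b_u$ over $[0,1]$ are $0$, $\frac1{12}$ and $-\frac1{24}$. This proves the expansion of $L[s]$.

*Step 2: the measures $W$ and $K$.* Write $R^{1/2}=I+H/2+E$, where $\|E\|=O(h^2)$. Each row of a matrix has length at most the operator norm. So for every $j$,
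$$
\sum_{k\ne j}\big|G_{jk}-\tfrac14H_{jk}^2\big|\le h\|E\|+\|E\|^2=O(h^3).
$$
It follows that
$$
(Gs)_j=s_j-\sum_{k\ne j}G_{jk}(s_j-s_k)=s_j-\tfrac18\Gamma_{jj}+O(h^3),
$$
which is the expansion of $W[s]$.

By the symmetry of $G$, we have $K[s]=L[s]+\frac23L[Gs-s]$. Formula (12) holds for any real vector $w$ in place of $s$, and it shows that $L[w]=\operatorname{diag}(w)+O(h\|w\|_\infty)$. Taking $w=Gs-s$, for which $\|w\|_\infty=O(h^2)$, gives the expansion of $K[s]$.

*Step 3: an exact formula for $D$.* Let $|\theta|=1$ and $Z=\operatorname{diag}(\xi)$. Let $b$ be the least squares coefficient vector of the submodel $M$, extended by zeros, and put $y=r-Hb$.

If $j\notin M$, then $y_j=r_j-(Rb)_j=c_j$. If $j\in M$, the normal equations give $y_j=b_j$, and the partial regression formula gives $b_j=c_j/d_j$. In particular $b=Zy$. Thus
$$
y=(I+HZ)^{-1}R^{1/2}\theta,\qquad c_j^2/d_j=d_j^{\,2\xi_j-1}\,y_j^2 . \tag{13}
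$$

*Step 4: the expansion of $D$.* With $N=M\setminus j$,
$$
d_j=1-H_{jN}(I+H_{NN})^{-1}H_{Nj}=1-\sum_kH_{jk}^2\xi_k+O(h^3),
$$
and the sum is at most $h^2$. Also $y=\theta+O(h)$, so $\sum_j|y_j^2-\theta_j^2|=O(h)$. By (13),
$$
\sum_js_j\frac{c_j^2}{d_j}=y^\top Sy-\sum_js_j(2\xi_j-1)\,\theta_j^2\sum_kH_{jk}^2\xi_k+O(h^3). \tag{14}
$$
Because $H_{jj}=0$, the double sum has expectation $u(2u-1)\,\theta^\top\operatorname{dg}(SH^2)\theta$.

For the same reason, $\mathbb E_u(ZHZ)=u^2H$. The expansion $(I+HZ)^{-1}=I-HZ+HZHZ+O(h^3)$ therefore gives
$$
\mathbb E_uy=F_u\theta+O(h^3),\qquad y-\mathbb E_uy=-H(Z-uI)\theta+O(h^2).
$$
Consequently
$$
\mathbb E_u(y^\top Sy)=\theta^\top F_uSF_u\theta+u(1-u)\,\theta^\top\operatorname{dg}(HSH)\theta+O(h^3).
$$
Both $u(1-u)$ and $u(2u-1)$ have integral $1/6$ over $[0,1]$. Combining (8), (12) and (14), we obtain
$$
D[s]=L[s]+\tfrac16\operatorname{dg}(HSH-SH^2)+O(h^3)=L[s]-\tfrac1{12}\operatorname{dg}\Gamma+O(h^3).\qquad∎
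$$

### A.5 Proof of Theorem 2

Suppose $\log\kappa\le\ell$, and put $\delta=(\lambda_{\max}-\lambda_{\min})/2$. Since $\lambda_{\min}\le1\le\lambda_{\max}$, we have $h\le2\delta\le e^\ell-1$. For small $\ell$, Lemma 2 gives, with remainders $O(\ell^3)$,
$$
C[s]-D[s]=\frac{\Gamma+2\operatorname{dg}\Gamma}{24},\qquad L[s]-D[s]=\frac{\operatorname{dg}\Gamma}{12},\qquad W[s]-D[s]=\frac{\Gamma-\operatorname{dg}\Gamma}{24}. \tag{15}
$$
It also gives $K[s]-D[s]=O(\ell^3)$, which settles the claim for $K$.

*Upper bounds.* Choose $H_0=H-cI$ with $\|H_0\|=\delta$. Then $\Gamma=[H_0,[H_0,S]]$, so $\|\operatorname{dg}\Gamma\|\le\|\Gamma\|\le4\delta^2$. As $\delta^2\le\ell^2/4+O(\ell^3)$, equations (6) and (15) give the upper bounds for $C$ and $L$.

For $W$ we show that
$$
\|\Gamma-\operatorname{dg}\Gamma\|\le\tfrac92\,\delta^2 . \tag{16}
$$
Let $|\theta|=1$, $\theta_+=(I+S)\theta/2$ and $a=|\theta_+|$, so that $\theta^\top\theta_+=a^2$. Since $-S\preceq I$,
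$$
\theta^\top\Gamma\theta=2\theta^\top H_0^2S\theta-2(H_0\theta)^\top S(H_0\theta)\le4\,\theta^\top H_0^2\theta_+ .
$$
We can write $H_0^2=\frac12\delta^2(I+U)$ with $\|U\|\le1$. The right side is therefore at most $2\delta^2(a^2+a)$.

By (11), $\Gamma_{jj}\ge0$ when $s_j=1$. For the other indices, $\Gamma_{jj}\ge-4\delta^2$. Hence
$$
\theta^\top(\Gamma-\operatorname{dg}\Gamma)\theta\le\delta^2\{2a^2+2a+4(1-a^2)\}=\delta^2\{\tfrac92-2(a-\tfrac12)^2\}.
$$
Replacing $s$ by $-s$ bounds the quadratic form from below, and (16) follows. By (15), $\omega_W(\ell)\le\frac3{64}\ell^2+O(\ell^3)$.

*Lower bounds for $C$ and $L$.* Put $\rho=\tanh(\ell/2)$. Take $p=2$ with correlation $\rho$, so that $\kappa=e^\ell$, and let $s=(1,-1)$. Then $\Gamma=\operatorname{dg}\Gamma=4\rho^2S$. By (15), the errors of $C$ and $L$ are at least $\rho^2/2-O(\ell^3)$ and $\rho^2/3-O(\ell^3)$. Since $\rho^2=\ell^2/4+O(\ell^4)$, these match the upper bounds.

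*Lower bound for $W$.* Let $p=4m$, and let $J$ be the $m\times m$ matrix with all entries $1/m$. Put
$$
H_*=\begin{pmatrix}0&0&\frac{\sqrt3}2J&0\\[2pt]0&0&\frac12J&I-J\\[2pt]\frac{\sqrt3}2J&\frac12J&0&0\\[2pt]0&I-J&0&0\end{pmatrix},\qquad
S=\begin{pmatrix}I&&&\\&-I&&\\&&-I&\\&&&I\end{pmatrix}.
$$
Let $f_1,\dots,f_4$ be the indicators of the four blocks, normalized to unit length, and let $w=(\sqrt3f_1+f_2)/2$.

On the span of the $f_i$, the matrix $H_*$ acts as $wf_3^\top+f_3w^\top$. On the orthogonal complement, it exchanges blocks 2 and 4 and annihilates blocks 1 and 3. Its extreme eigenvalues are therefore $\pm1$, and $R=I+\rho H_*$ is a correlation matrix with $\kappa=e^\ell$.

Take $\theta=(f_1+\sqrt3f_2)/2$. Then $H_*S\theta=0$ and $H_*\theta=\frac{\sqrt3}{2}f_3$, so $\theta^\top\Gamma\theta=\frac32\rho^2$. By (11), $\Gamma_{jj}=3\rho^2/m$ on block 1 and $\Gamma_{jj}=-4\rho^2(1-1/m)$ on block 2. Hence
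$$
\theta^\top(\Gamma-\operatorname{dg}\Gamma)\theta=\Big(\frac92-\frac{15}{4m}\Big)\rho^2 .
$$
The remainder in (15) is uniform in $m$. Letting $m\to\infty$ gives $\omega_W(\ell)\ge\frac3{64}\ell^2-O(\ell^3)$. ∎

### A.6 Proofs of Theorems 3 and 4

*Construction of the correlation matrices.* Let $q$ be a power of two, and divide $p=qm$ predictors into $q$ groups of size $m$. Take the columns of the Sylvester–Hadamard matrix of order $q$, repeat each entry $m$ times, and divide by $\sqrt p$. This gives orthonormal vectors $\phi_1,\dots,\phi_q$ with entries $\pm p^{-1/2}$. All of them are positive on the first group, and $\phi_1$ is positive everywhere.

For $\mu_1,\dots,\mu_q\ge1$, put
$$
R=\frac1\gamma\Big\{I+\sum_{a=1}^q(\mu_a-1)\phi_a\phi_a^\top\Big\},\qquad\gamma=1+\frac1p\sum_{a=1}^q(\mu_a-1). \tag{17}
$$
This matrix has unit diagonal, and its off-diagonal entries are at most $\gamma-1$ in absolute value. Since $R\succeq I/\gamma$, we have $v\le\gamma$. For fixed $q$ and $\mu_a$, $\gamma\to1$ as $m\to\infty$.

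*Proof of Theorem 3.* Take $\mu_a=e^{(a-1)\Lambda}$ with $\Lambda>0$, and let $\theta=q^{-1/2}\sum_a\phi_a$. This is the normalized indicator of the first group, so $C$ gives that group the whole of $\Omega=1$.

The function $\psi$ is even and decreases on $[0,\infty)$. By (5), $L$ gives the first group the share
$$
\frac1{q^2}\sum_{a,b=1}^q\psi\big((a-b)\Lambda\big)\le\frac1q+\psi(\Lambda).
$$
Hence $\|C-L\|_1\ge2\{1-1/q-\psi(\Lambda)\}$. By Theorem 1 and (10), both $\|C-D\|_1$ and $\|W-D\|_1$ are at least
$$
2\{1-1/q-\psi(\Lambda)\}-6\log\gamma .
$$
Choosing first $q$ and $\Lambda$ large, and then $m$ large, proves the theorem. ∎

*Proof of Theorem 4.* The matrix in the theorem is (17) with $q=4$, $\mu_1=\kappa$ and $\mu_2=\mu_3=\mu_4=1$. Consider the sign vectors $s=\sqrt p\,\phi_2$ and $s'=\sqrt p\,\phi_3$. The matrix $S$ exchanges $\phi_1$ with $\phi_2$, and $\phi_3$ with $\phi_4$. The matrix $S'=\operatorname{diag}(s')$ exchanges $\phi_1$ with $\phi_3$, and $\phi_2$ with $\phi_4$.

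Put $\psi_0=\psi(\log\kappa)$. By (7),
$$
L[s]\phi_2=\psi_0\phi_1,\qquad L[s]\phi_4=\phi_3,\qquad L[s']\phi_2=\phi_4,\qquad L[s']\phi_1=\psi_0\phi_3 .
$$
Thus $\big[L[s],L[s']\big]\phi_2=(1-\psi_0^2)\phi_3$.

For a measure of the form (2), the matrices $T[s]$ and $T[s']$ are both diagonal in the basis $(z_a)$, so they commute. Therefore
$$
\big[L[s],L[s']\big]=\big[L[s]-T[s],\,L[s']\big]+\big[T[s],\,L[s']-T[s']\big].
$$
Both $L$ and $T$ divide $|\theta|^2$ into nonnegative shares, so $\|L[s']\|\le1$ and $\|T[s]\|\le1$. Using (6), we conclude that
$$
1-\psi_0^2\le2\|L[s]-T[s]\|+2\|L[s']-T[s']\|\le4\{\operatorname{err}(T;R)+\operatorname{err}(L;R)\}.
$$
By Theorem 1, $\operatorname{err}(L;R)\le4\log\gamma\le4(\kappa-1)/p$. This proves the first assertion. Letting $p\to\infty$ gives the bound on $\omega_T$. Its limits follow from $\psi(\ell)=1-\ell^2/24+O(\ell^4)$ as $\ell\to0$ and $\psi(\ell)\to0$ as $\ell\to\infty$. ∎

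## References

Beigi, S. and Tomamichel, M. (2023). Lower bounds on error exponents via a new quantum decoder. arXiv:2310.09014.

Budescu, D. V. (1993). Dominance analysis: a new approach to the problem of relative importance of predictors in multiple regression. *Psychological Bulletin* **114**, 542–551.

Chang, T.-E. and Chen, A. (2025). Understanding and using the relative importance measures based on orthogonalization and reallocation. arXiv:2510.13389.

Chang, T.-E. and Chen, A. (2026). Bias correction for relative importance measures via doubly stochastic reallocation. arXiv:2607.13850.

Fabbris, L. (1980). Measures of predictor variable importance in multiple regression: an additional suggestion. *Quality and Quantity* **14**, 787–792.

Genizi, A. (1993). Decomposition of $R^2$ in multiple regression with correlated regressors. *Statistica Sinica* **3**, 407–420.

Green, P. E., Carroll, J. D. and DeSarbo, W. S. (1978). A new measure of predictor variable importance in multiple regression. *Journal of Marketing Research* **15**, 356–360.

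Grömping, U. (2015). Variable importance in regression models. *WIREs Computational Statistics* **7**, 137–152.

Horvitz, D. G. and Thompson, D. J. (1952). A generalization of sampling without replacement from a finite universe. *Journal of the American Statistical Association* **47**, 663–685.

Johnson, J. W. (2000). A heuristic method for estimating the relative weight of predictor variables in multiple regression. *Multivariate Behavioral Research* **35**, 1–19.

Johnson, R. M. (1966). The minimal transformation to orthonormality. *Psychometrika* **31**, 61–66.

LeBreton, J. M., Ployhart, R. E. and Ladd, R. T. (2004). A Monte Carlo comparison of relative importance methodologies. *Organizational Research Methods* **7**, 258–282.

LeJeune, D., Javadi, H. and Baraniuk, R. G. (2020). The implicit regularization of ordinary least squares ensembles. *Proceedings of AISTATS*.

Lindeman, R. H., Merenda, P. F. and Gold, R. Z. (1980). *Introduction to Bivariate and Multivariate Analysis.* Scott, Foresman.

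Owen, G. (1972). Multilinear extensions of games. *Management Science* **18**, P64–P79.

Shapley, L. S. (1953). A value for $n$-person games. In *Contributions to the Theory of Games II*, 307–317. Princeton University Press.

Srivastava, N., Hinton, G., Krizhevsky, A., Sutskever, I. and Salakhutdinov, R. (2014). Dropout: a simple way to prevent neural networks from overfitting. *Journal of Machine Learning Research* **15**, 1929–1958.

Sutter, D., Berta, M. and Tomamichel, M. (2017). Multivariate trace inequalities. *Communications in Mathematical Physics* **352**, 37–58.

Thomas, D. R., Zumbo, B. D., Kwan, E. and Schweitzer, L. (2014). On Johnson's (2000) relative weights method for assessing variable importance: a reanalysis. *Multivariate Behavioral Research* **49**, 329–338.

Zuber, V. and Strimmer, K. (2011). High-dimensional regression and variable selection using CAR scores. *Statistical Applications in Genetics and Molecular Biology* **10**, Article 34.
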